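\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\renewcommand{\arraystretch}{1.3}

\title[Exactly three limit cycles by Rolle's theorem]
{Exactly three limit cycles by Rolle's theorem:\\ a short proof for three piecewise linear examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carmona, Fern\'andez-S\'anchez, and Novaes proved that the Huan--Yang piecewise linear system and two later examples have exactly three limit cycles, using Khovanski\u{\i}'s theory and resultants. The upper bound also follows from a recent general theorem of Xu and Yu. We give a shorter, self-contained proof. In suitable coordinates, the Poincar\'e half-map of a linear focus is an arc of the curve $t\mapsto\coth((\gamma-i)t/2)$. The Riccati equation of the hyperbolic cotangent shows that this arc is the graph of a function whose third derivative has constant sign. In each example the displacement function inherits this property, so Rolle's theorem allows at most three zeros, counted with multiplicity. No computer algebra is needed.
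\end{abstract}

\maketitle

\section{Introduction}

This paper concerns planar differential systems of the form
\begin{equation}\label{s1}
\dot\x=\begin{cases}A_L\x+\bb_L,& x<0,\\ A_R\x+\bb_R,& x>0,\end{cases}
\qquad \x=(x,y)\in\R^2,
\end{equation}
with $A_{L,R}=(a_{ij}^{L,R})$ and $\bb_{L,R}=(b_1^{L,R},b_2^{L,R})^{\top}$. On the line $\Sigma=\{x=0\}$ we adopt Filippov's convention \cite{Filippov}. A periodic orbit is called \emph{crossing} if, wherever it meets $\Sigma$, both vector fields are transversal to $\Sigma$ and point to the same side.

A continuous system \eqref{s1} has at most one limit cycle, as Freire et al.\ showed in 1998 \cite{FPRT}. In 2010, Han and Zhang \cite{HZ} found discontinuous systems with two and conjectured that this was the maximum. Two years later, Huan and Yang \cite{HY} observed three limit cycles numerically for
\begin{equation}\label{HY}
A_L=\begin{pmatrix}1&-5\\ \frac{377}{1000}&-\frac{13}{10}\end{pmatrix},\quad
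\bb_L=\begin{pmatrix}1\\ \frac{377}{1000}\end{pmatrix},\quad
A_R=\begin{pmatrix}\frac{19}{500}&-\frac1{10}\\ \frac1{10}&\frac{19}{500}\end{pmatrix},\quad
\bb_R=\begin{pmatrix}\frac{19}{500}\\ \frac1{10}\end{pmatrix},
\end{equation}
and Llibre and Ponce \cite{LP} proved that they exist. A second example, with three cycles of large amplitude, is due to Freire, Ponce, Torregrosa, and Torres \cite{FPTT}:
\begin{equation}\label{FPTT}
\begin{aligned}
&A_L=\begin{pmatrix}-\frac14&-1\\ \frac{65}{64}&0\end{pmatrix},&&
A_R=\begin{pmatrix}\frac{3276710}{13106841}&-1\\ \frac{174473488105306}{171789280999281}&0\end{pmatrix},\\
&\bb_L=\begin{pmatrix}\frac{260534}{1045519}\\ -\frac{65}{64}\end{pmatrix},&&
\bb_R=\begin{pmatrix}-\frac{260534}{1045519}\\ -\frac{96440395023695996806}{95571015330487000887}\end{pmatrix}.
\end{aligned}
\end{equation}
A third one comes from the work of Gasull, Rond\'on, and da Silva \cite{GRS} on piecewise holomorphic systems:
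\begin{equation}\label{GRS}
A_L=\begin{pmatrix}-\frac15&1\\ -1&-\frac15\end{pmatrix},\quad
\bb_L=\begin{pmatrix}\frac1{250}\\ -\frac{51}{50}\end{pmatrix},\quad
A_R=\begin{pmatrix}\frac38&1\\ -1&\frac38\end{pmatrix},\quad
\bb_R=\begin{pmatrix}\frac{1159}{1000}\\ -\frac{14333}{2000}\end{pmatrix}.
\end{equation}

The difficulty is to exclude a fourth limit cycle. Carmona, Fern\'andez-S\'anchez, and Novaes did so in \cite{CFN25}, building on \cite{CF,CFN23}. Their proof combines an integral characterization of the half-maps, an extension of Khovanski\u{\i}'s theorem, a perturbation argument for multiple cycles, and a root count for a resultant of degree six in each example. In 2026, Xu and Yu \cite{XY} obtained the bound three for the crossing limit cycles of every system \eqref{s1}. For the case containing these examples, they parametrize both half-maps by their slope and compare their normalized second derivatives. An explicit rational formula for the third derivative then shows that these agree at most once.

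Our aim is a simpler proof of the main theorem of \cite{CFN25}, which we state with hyperbolicity included.

\begin{theorem}\label{main}
For each of the choices \eqref{HY}, \eqref{FPTT}, and \eqref{GRS}, system \eqref{s1} has exactly three limit cycles. All three are crossing and hyperbolic.
\end{theorem}

The proof does not compare the two half-maps with each other. We write the displacement function as a linear term plus one term for each focus, and show that each of these two terms has a negative third derivative.

Several ingredients are taken from earlier work. The parametrization of half-maps by flight time goes back to \cite{AVK}; see also \cite{FPT}. Describing an arc by the midpoint and half-length of its chord, and then applying Rolle's theorem, is done in \cite{XY}, the work closest to ours. Reciprocal coordinates are used near infinity in \cite{FPTT}, and the sign of the second derivative of a half-map is determined in \cite{CFGN}. What we add is the use of the Riccati equation to find the sign of the third derivative with respect to the reciprocal half-length.

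Section \ref{sec:metho} contains the whole argument for the upper bound. Section \ref{sec:example} applies it to the examples. There we also verify the existence of three cycles, which \cite{CFN25} quotes from the literature, and rule out sliding cycles. Section \ref{sec:ff}, which is not needed for Theorem \ref{main}, extends the bound to a class of focus-focus systems.

\section{Methodology}\label{sec:metho}

We assume from now on that, for $j=L,R$,
\begin{equation}\tag{H}\label{H}
\begin{cases}
a_{12}^j<0;\\
A_j\text{ has eigenvalues }\omega_j(\gamma_j\pm i),\text{ with }\omega_j>0\text{ and }\gamma_j\ne0;\\
\text{the equilibrium of }A_j\x+\bb_j\text{ has abscissa }\bar x_j\neq0.
\end{cases}
\end{equation}
In zone $j$ we rescale time by $\omega_j$, so that a full turn takes time $2\pi$. The field of zone $j$ is tangent to $\Sigma$ at the ordinate $y_j^*=-b_1^j/a_{12}^j$. We set
\[
d_L=\frac{\omega_L\bar x_L}{|a_{12}^L|},\qquad d_R=-\frac{\omega_R\bar x_R}{|a_{12}^R|},\qquad \beta=y_R^*-y_L^*.
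\]

\subsection{The function attached to a focus}
For $\gamma\ne0$ and $0<t<2\pi$, put $E=\cosh\gamma t-\cos t>0$ and
\begin{equation}\label{param}
w=u+iv=\coth\frac{(\gamma-i)t}{2}=\frac{\sinh\gamma t+i\sin t}{E},\qquad
n=u-\gamma v=\frac{\sinh\gamma t-\gamma\sin t}{E}.
\end{equation}
Changing the sign of $\gamma$ keeps $v$ and changes the sign of $n$, so suppose $\gamma>0$. Then $n>0$. The function
\[
e^{\gamma t}E\,(1-n)=1-e^{\gamma t}(\cos t-\gamma\sin t)
\]
vanishes at $0$, has derivative $(1+\gamma^2)e^{\gamma t}\sin t$, and is negative at $2\pi$. Hence $n<1$ exactly on an interval $(0,t_\gamma)$, with $\pi<t_\gamma<2\pi$.

The curve $w$ solves the Riccati equation
\begin{equation}\label{riccati}
2\dot w=(\gamma-i)(1-w^2),
\end{equation}
whose imaginary part reads
\begin{equation}\label{q}
q:=-\dot v=\tfrac12\big(1-n^2+(1+\gamma^2)v^2\big).
\end{equation}
Thus $q>0$ on $(0,t_\gamma)$, and $v$ maps this interval diffeomorphically onto the half-line $J_\gamma=(v(t_\gamma),+\infty)$, which contains $0$. The relation
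\[
n=\Phi_\gamma(v)
\]
therefore defines an analytic function on $J_\gamma$. For the opposite sign we have $t_{-\gamma}=t_\gamma$, $J_{-\gamma}=J_\gamma$, and $\Phi_{-\gamma}=-\Phi_\gamma$.

\subsection{Poincar\'e half-maps}
A \emph{left arc} is a piece of orbit of the left field that lies in $x<0$ except for its two endpoints, where it meets $\Sigma$ transversally. \emph{Right arcs} are defined in the same way. We write the endpoints as $(0,m\pm r)$, with $r>0$. Since $a_{12}^j<0$, left arcs start at the upper endpoint and right arcs at the lower one.

\begin{lemma}\label{lem:arc}
The points $(0,m\pm r)$ are the endpoints of a left arc if and only if $d_L/r\in J_{\gamma_L}$ and
\[
m=m_L(r):=y_L^*-r\,\Phi_{\gamma_L}(d_L/r).
\]
They are the endpoints of a right arc if and only if $d_R/r\in J_{\gamma_R}$ and
\[
m=m_R(r):=y_R^*+r\,\Phi_{\gamma_R}(d_R/r).
\]
\end{lemma}

\begin{proof}
The map $(x,y)\mapsto(-x,-y)$ reduces the second statement to the first, so we consider the left field and drop the index $L$. Let $k=|a_{12}|/\omega$, so that $\dot x=k(y^*-y)$ on $\Sigma$. Since $\ddot x-2\gamma\dot x+(1+\gamma^2)(x-\bar x)=0$, the affine complex coordinate
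\[
z=\big((1+i\gamma)(x-\bar x)-i\dot x\big)/k
\]
satisfies $\dot z=(\gamma+i)z$. On $\Sigma$ it equals $-(1+i\gamma)d+i(y-y^*)$. Let $z_0$ and $z_1$ be its values at $y=m+r$ and $y=m-r$. For $0<t<2\pi$, the flow takes $z_0$ to $z_1$ in time $t$ if and only if
\[
\coth\frac{(\gamma+i)t}{2}=\frac{z_1+z_0}{z_1-z_0}=\frac{y^*-m}{r}+(\gamma-i)\frac dr.
\]
The left-hand side is $u-iv$, so this condition says that
\begin{equation}\label{vn}
v(t)=d/r,\qquad n(t)=(y^*-m)/r.
\end{equation}
Moreover, $\dot x<0$ at $z_0$ and $\dot x>0$ at $z_1$ precisely when $|y^*-m|<r$, that is, when $t<t_\gamma$.

It remains to check two facts. First, every left arc has duration $t<2\pi$. Otherwise both $x(2\pi)=\bar x(1-e^{2\pi\gamma})$ and $x(t-2\pi)=\bar x(1-e^{-2\pi\gamma})$ would be nonpositive, whereas they have opposite signs. Second, if \eqref{vn} holds with $t<t_\gamma$, then the orbit stays in $x<0$ during $(0,t)$. Indeed, the zeros of $\dot x$ are simple and $\pi$ apart, so $\dot x$ passes from negative to positive with a single change of sign.
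\end{proof}

\subsection{Displacement function}
The endpoints of an arc in zone $j$ lie on opposite sides of $y_j^*$, and distinct arcs in one zone are disjoint, so they are nested. The return map on the half-line $y>\max\{y_L^*,y_R^*\}$ is therefore increasing, and its periodic points are fixed points. Hence a crossing periodic orbit is the union of one left arc and one right arc with the same endpoints. Conversely, every such union is a crossing periodic orbit.

We use $\rho=1/r$ as variable and define
\begin{equation}\label{delta}
\delta(\rho)=\frac{m_R(r)-m_L(r)}{r}=\Phi_{\gamma_L}(d_L\rho)+\Phi_{\gamma_R}(d_R\rho)+\beta\rho
\end{equation}
on the interval $I=\{\rho>0:\ d_L\rho\in J_{\gamma_L},\ d_R\rho\in J_{\gamma_R}\}$. By Lemma \ref{lem:arc}, crossing periodic orbits correspond bijectively to zeros of $\delta$ in $I$. The curves $r\mapsto(m_j(r)+r,\,m_j(r)-r)$ are the graphs of the forward left and backward right half-maps. So the multiplicity of a zero is the order of contact of these graphs, which is the multiplicity of the cycle. In particular, simple zeros give hyperbolic limit cycles.

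\subsection{Bounding the number of crossing limit cycles}

\begin{lemma}\label{lem:key}
If $0<\gamma\le2/5$, then $\Phi_\gamma'<0$ and $\Phi_\gamma'''<0$ on $J_\gamma$.
\end{lemma}

\begin{proof}
Let $p=du/dv=\Phi_\gamma'+\gamma$ and $\ell=\gamma u+v=\dot E/E$. Differentiating \eqref{riccati} gives
\[
\ddot w=-(\gamma-i)w\dot w=(-\ell+in)\,\dot w.
\]
Substitute $\dot w=-q(p+i)$ and separate imaginary and real parts. This yields the first two of the identities
\begin{equation}\label{three}
\dot q=(np-\ell)\,q,\qquad \dot p=-n(1+p^2),\qquad \dot n=\gamma-\ell n.
\end{equation}
The third holds because $nE=\sinh\gamma t-\gamma\sin t$ has derivative $\gamma E$. Consequently $\Phi_\gamma''=\dot p/\dot v=n(1+p^2)/q>0$, and
\[
\frac{d}{dt}\log\Phi_\gamma''=\Big(\frac\gamma n-\ell\Big)-2np-(np-\ell)=\frac{\gamma}{n}-3np.
\]
Dividing by $\dot v=-q$, we obtain
\begin{equation}\label{third}
\Phi_\gamma'''=-\frac{1+p^2}{q^2}\,\big(\gamma-3n^2p\big).
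\end{equation}

We must show that $3n^2p<\gamma$. By \eqref{three}, $p$ decreases with $t$. As $t\to0^+$ we have $\dot w\sim-2/((\gamma-i)t^2)$, so $p\to\gamma$. Hence $p<\gamma$, which means that $\Phi_\gamma'<0$ and that $n$ increases with $t$. At $t=\pi$ the number $w=\tanh(\gamma\pi/2)$ is real, so \eqref{riccati} gives $p=-\gamma$. Thus $p<0$ for $t\ge\pi$, and the inequality is clear there. For $t<\pi$, it follows from $p<\gamma$ and
\[
0<n<n(\pi)=\tanh(\gamma\pi/2)\le\tanh(\pi/5)<0.56<1/\sqrt3.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bound}
Assume \eqref{H}, $|\gamma_L|,|\gamma_R|\le2/5$, and $\gamma_Ld_L\gamma_Rd_R>0$. Then system \eqref{s1} has at most three crossing periodic orbits, counted with multiplicity.
\end{proposition}

\begin{proof}
By \eqref{delta},
\[
\delta'''(\rho)=d_L^3\,\Phi_{\gamma_L}'''(d_L\rho)+d_R^3\,\Phi_{\gamma_R}'''(d_R\rho).
\]
By Lemma \ref{lem:key}, the term with index $j$ has the sign of $-\gamma_jd_j$. The two signs agree, so $\delta'''$ does not vanish on $I$. By Rolle's theorem, $\delta$ has at most three zeros, counted with multiplicity.
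\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:example}

We leave \eqref{HY} as it is, apply $y\mapsto-y$ to \eqref{GRS}, and apply $(x,t)\mapsto(-x,-t)$ to \eqref{FPTT}. These changes preserve periodic orbits and their hyperbolicity. The resulting systems satisfy \eqref{H}, with $\omega_L=3/4$ and $\omega_R=1/10$ in \eqref{HY}, and $\omega_L=\omega_R=1$ in the other two. Their constants are:
\[
\begin{array}{c|ccccc}
 &\gamma_L&d_L&\gamma_R&d_R&\beta\\ \hline
\eqref{HY}&-\frac15&-\frac3{20}&\frac{19}{50}&1&\frac9{50}\\
\eqref{FPTT}&-\frac{1638355}{13106841}&-\frac{552751}{556327}&\frac18&1&\frac{521068}{1045519}\\
\eqref{GRS}&-\frac15&-\frac{49}{50}&\frac38&\frac{833}{125}&\frac{231}{200}
\end{array}
\]
In every row, $|\gamma_j|<2/5$ and $\gamma_jd_j>0$ for $j=L,R$. Proposition \ref{prop:bound} therefore gives \emph{at most three crossing periodic orbits, counted with multiplicity}.

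The existence of three cycles is known \cite{LP,FPTT,GRS}. To keep the proof self-contained, we check in Subsections \ref{sub:hy} and \ref{sub:fptt} that $\delta$ changes sign three times. It then has exactly three zeros, all simple, and these give three hyperbolic limit cycles. Subsection \ref{sub:slide} shows that there are no other periodic orbits.

The function $\delta$ is analytic at $\rho=0$. The values at $t=\pi$ in the proof of Lemma \ref{lem:key} give
\begin{equation}\label{jet}
\Phi_\gamma(0)=\tanh(\gamma\pi/2),\qquad \Phi_\gamma'(0)=-2\gamma,\qquad \Phi_\gamma''(0)=(1+\gamma^2)\sinh\gamma\pi.
\end{equation}
Since $\gamma_R>|\gamma_L|$, we have $\delta(0)>0$ in all three examples.

\subsection{Analysis of the examples of Huan--Yang and Gasull et al.}\label{sub:hy}
In the variable $\sigma=|d_L|\rho$,
\[
\delta=\Phi_{\gamma_R}(\alpha\sigma)-\Phi_{1/5}(-\sigma)+\lambda\sigma,
\]
where $(\alpha,\lambda)=(\frac{20}3,\frac65)$ for \eqref{HY} and $(\alpha,\lambda)=(\frac{34}5,\frac{33}{28})$ for \eqref{GRS}. Formula \eqref{param} gives the following values, with errors below $10^{-4}$:
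\[
\begin{array}{c|ccc|cc|cc}
\gamma&\multicolumn{3}{c|}{1/5}&\multicolumn{2}{c|}{19/50}&\multicolumn{2}{c}{3/8}\\ \hline
t&3.6&4.2&4.8&1.15&0.5&1.15&0.5\\
v&-0.2042&-0.4675&-0.7066&1.3257&3.4118&1.3307&3.4233\\
n&0.4025&0.5990&0.9318&0.1513&0.0638&0.1494&0.0630
\end{array}
\]
All these points have $n<1$, so they lie on the graphs of the functions $\Phi_\gamma$. Let $\sigma_1<\sigma_2<\sigma_3$ be the values of $-v$ in the first three columns. In both examples $\alpha\sigma_1>1.36$, $\alpha\sigma_2<3.2$, and $\alpha\sigma_3>4.7$. Since $\Phi_{\gamma_R}$ is decreasing, the last four columns yield
\begin{align*}
\delta|_{\sigma=\sigma_1}&<0.152-0.402+0.246<0,\\
\delta|_{\sigma=\sigma_2}&>0.062-0.600+0.550>0,\\
\delta|_{\sigma=\sigma_3}&<0.064-0.931+0.849<0.
\end{align*}
Together with $\delta(0)>0$, these are three changes of sign.

\subsection{Analysis of the example of Freire et al.}\label{sub:fptt}
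Here the zeros are close to $\rho=0$, so we use Taylor's formula. Note that $|\gamma_L|=\frac18-\frac1{104854728}$. Let $\gamma$ be $1/8$ or $|\gamma_L|$, and let $|v|\le0.007$. Since $v$ and $n$ are monotone in $t$, evaluating \eqref{param} at $t=\pi\pm0.015$ shows that $|t-\pi|<0.015$ and $0.192<n<0.196$. Then \eqref{q} gives $0.4807<q<0.4816$. Integrating $\frac{d}{dt}\arctan p=-n$ from $t=\pi$ gives $-0.129<p<-0.121$. By \eqref{third},
\[
0.605<-\Phi_\gamma'''(v)<0.616.
\]
As $1.980<1+|d_L|^3<1.981$, it follows that $0.199<-\delta'''/6<0.204$ on $[0,0.007]$. With \eqref{jet}, we obtain for $0\le s\le7$
\[
10^9\,\delta(s/1000)=c_0-c_1s+c_2s^2-\theta(s)s^3,\qquad 0.199<\theta(s)<0.204,
\]
where $c_0$, $c_1$, $c_2$ are within $10^{-4}$ of $14.4177$, $10.8693$, $2.6216$, respectively. The right-hand side is less than $-0.04$ at $s=3.5$, greater than $0.1$ at $s=5$, and less than $-1$ at $s=7$. Together with $\delta(0)>0$, these are again three changes of sign.

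\subsection{Absence of other periodic orbits}\label{sub:slide}
A linear focus has no periodic orbits. Hence a periodic orbit that is not crossing must meet the segment $S=\{0\}\times[y_L^*,y_R^*]$. It cannot lie within $S$, where the sliding motion is given by a scalar autonomous equation. Follow it backward in time. Both fields then point toward $S$ at its interior points, and the tangency at $(0,y_R^*)$ is invisible because $\bar x_R<0$. So the orbit leaves $S$ at $(0,y_L^*)$, along the tangent orbit of the left field. This orbit is the limit of the left arcs as $\rho$ tends to $\hat\rho=\sup I$, and it next meets $\Sigma$ at the ordinate $m_L(\hat r)+\hat r$, where $\hat r=1/\hat\rho$.

Since $\delta'''<0$ and $\delta$ has three zeros, $\delta$ is negative and decreasing beyond the last one. Thus $m_R(\hat r)<m_L(\hat r)$. Because right arcs are nested, the backward orbit crosses $\Sigma$ and returns to it below $m_R(\hat r)-\hat r<m_L(\hat r)-\hat r=y_L^*$. By nesting again, it spirals outward from then on and never returns to $S$. This contradicts periodicity and completes the proof of Theorem \ref{main}.\qed

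\section{Extension in the focus-focus case}\label{sec:ff}

The restriction $|\gamma|\le2/5$ was used only in the last line of the proof of Lemma \ref{lem:key}. It can be removed.

\begin{theorem}\label{thm:ff}
Assume \eqref{H} and $\gamma_Ld_L\gamma_Rd_R>0$. Then system \eqref{s1} has at most three crossing periodic orbits, counted with multiplicity.
\end{theorem}

\begin{proof}
It suffices to prove $3n^2p<\gamma$ for every $\gamma>0$ and $0<t<\pi$, where $v>0$ and $0<n<1$. Put $D=1+\gamma^2$ and $h=2\gamma(1-n^2)-3Dnv$. Since $\ell=\gamma n+Dv$, the last identity in \eqref{three} gives $3\dot n=h+\gamma(1-n^2)$ and $2\dot n=h+Dnv$. Using these and \eqref{q}, we find
\[
\dot h=-\big(\tfrac43\gamma n+\tfrac32Dv\big)h+\big(\tfrac32D-\tfrac43\gamma^2\big)n(1-n^2).
\]
So $\dot h>0$ wherever $h\le0$. Also $h\to0$ as $t\to0^+$, because $n\sim\gamma t/3$ and $v\sim2/(Dt)$. Hence $h>0$ on $(0,\pi)$, and therefore
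\[
2Dn^2v^2<\frac{8\gamma^2}{9D}(1-n^2)^2<(1-n^2)^2.
\]
Finally, from $qp=\gamma q-\dot n$ we get
\begin{align*}
2q(\gamma-3n^2p)&=\gamma(1-n^2)^2+\gamma Dv^2(1-3n^2)+2n^2h\\
&>\gamma\big((1-n^2)^2-2Dn^2v^2\big)>0.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Theorem \ref{thm:ff} covers all systems satisfying \eqref{H} with one real and one virtual focus of opposite stabilities. If $\gamma_Ld_L\gamma_Rd_R<0$, the two terms of $\delta'''$ have opposite signs, so the argument does not recover the general theorem of \cite{XY}.
\end{remark}

\end{document}
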